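# Golod products in codimension three: arbitrary cofactors, singular rings, and uniform thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limbu and Vraciu proved that a product IJ of proper ideals in a three-dimensional regular local ring is Golod, and that Golod thresholds exist. We strengthen both theorems. The product IJ remains Golod after extension to any regular local ring and multiplication by any ideal there. Regularity in their theorem can be replaced by the condition pd(Q/IJ) ≤ 3 over an arbitrary local ring Q. Finally, the Golod thresholds with respect to an ideal J are uniformly bounded if and only if J has height at most three.

## 1. Introduction

Local rings are Noetherian, with maximal ideal 𝔪 and residue field k. For an ideal 𝔞 ⊆ 𝔪² of a local ring Q, the map Q → R = Q/𝔞 is *Golod* if the Poincaré series satisfy

$$\mathsf P^R_k(t)=\frac{\mathsf P^Q_k(t)}{1-t(\mathsf P^Q_R(t)-1)}.$$

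When Q is regular, we then call 𝔞 a *Golod ideal*. All products of positive-degree Koszul homology classes of R vanish in that case. Throughout, P is a regular local ring.

### Previous results

Herzog and Steurich [HS] showed that IJ is Golod if IJ = I ∩ J. De Stefani [DS] found a non-Golod product in four variables. In dimension three, Dao and De Stefani [DD] treated monomial ideals and VandeBogert [V] treated 𝔪I. The best general results are those of Limbu and Vraciu [LV]:

* If dim P = 3, every product of two proper ideals is Golod.
* For proper ideals J, L of P, the *Golod threshold* gt_J(L) = min{r : JᵐL is Golod for all m ≥ r} is finite. Their bounds depend on L.

Large powers of an ideal are Golod [HWY]. All powers Iᵐ with m ≥ 2 are Golod for graded ideals in characteristic zero [HH1]. Ahangari Maleki [AM] asked whether this holds in every regular local ring.

### New results

The first two theorems each contain the dimension-three theorem of [LV].

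**Theorem A.** *Let P₀ → P be a local homomorphism of regular local rings, with dim P₀ ≤ 3 and dim P arbitrary. Let I, J be proper ideals of P₀. Then IJL is a Golod ideal of P for every ideal L ⊆ P.*

The theorem of [LV] is the case P₀ = P = L.

**Theorem B.** *Let Q be any local ring, and let I, J be proper ideals with pd_Q(Q/IJ) ≤ 3. Then Q → Q/IJ is Golod.*

No assumption is made on the projective dimensions of I and J.

**Theorem C.** *Let I, J be proper ideals of a regular local ring P of any dimension. Then IJL is Golod for every ideal L ⊆ P in each of the following cases.*

1. *ht(I+J) ≤ 2.*
2. *ht I = 3 and J ⊆ Iˢ⁺¹, where s is the analytic spread of I.*
3. *ht I = 3, I has no embedded primes, and either J ⊆ I², or J = I and 2 is a unit.*

In particular, the question of [AM] has a positive answer for all ideals of height at most two. When 2 is a unit, it also has a positive answer for all ideals of height three without embedded primes.

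**Theorem D.** *For a proper ideal J ⊂ P, put u(J) = sup_L gt_J(L). Then u(J) is finite if and only if ht J ≤ 3. More precisely:*

| J | u(J) |
|---|---|
| height ≤ 2 | ≤ 2 |
| height 3, no embedded primes | ≤ 3, and ≤ 2 if 2 is a unit |
| height 3 | ≤ dim P + 2 |
| height ≥ 4 | ∞ |

*The bound 2 is attained in heights two and three.*

I do not know whether the bounds 3 and dim P + 2 are optimal.

**Conventions.** Dg algebras are nonnegatively graded and strictly graded-commutative; see [Av1] for background. If a is a degree-zero boundary in a dg algebra, ã denotes a chosen element of degree one with ∂ã = a.

## 2. Proof of Theorem B

The following identity replaces the Gorenstein ideals and Pfaffians used in [LV]. The Nakayama argument in Step 2 is taken from that paper.

**Lemma 1.** *Let G be a free dg algebra resolution of Q/I with G₀ = Q. Let λ: G₃ → Q be linear with λ(∂G₄) = 0. If e ∈ G₁, σ ∈ G₂ and λ(eσ) is a unit, then*

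$$I\subseteq(\partial e)+\lambda(G_1\,e\,\partial\sigma).$$

*Proof.* For e′ ∈ G₁ we have

$$0=\lambda\partial(e'e\sigma)=(\partial e')\lambda(e\sigma)-(\partial e)\lambda(e'\sigma)+\lambda(e'e\,\partial\sigma).\qquad∎$$

Put R = Q/IJ. We may assume IJ ≠ 0. Let D be the minimal Q-free resolution of R, and let X be the acyclic closure of k over Q. Put H = Tor^Q(R,k) = H(R⊗X) and V = H_{>0}. Steps 1 and 2 show that V² = 0.

**Step 1: grade IJ ≤ 1.** A nonzero ideal of finite projective dimension has positive grade. If its grade is one, it lies in a principal ideal generated by a regular element a ∈ 𝔪 [Mac]. So IJ = a𝔠 for some ideal 𝔠.

Let z ∈ X represent a class in V. Then ∂z = ac with c ∈ 𝔠X, and ∂c = 0. Thus z − ãc is a positive-degree cycle of X, hence a boundary. Every class in V is therefore represented by a multiple of ã. Since ã² = 0, we get V² = 0.

**Step 2: grade IJ ≥ 2.** The space H₁ ≅ IJ/𝔪IJ is spanned by the classes $[g\tilde f]=[f\tilde g]$ with f ∈ I and g ∈ J. Multiplying one representative of each kind gives H₁² = 0, as in [V]. It remains to show H₁H₂ = 0.

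Suppose $[g\tilde f]\,z\neq0$ for some z ∈ H₂. Let G be a free dg algebra resolution of Q/I with G₀ = Q, and choose e ∈ G₁ with ∂e = f.

Lift R → Q/I to a chain map α: D → G with α(D₁) ⊆ JG₁. Let σ ∈ G₂ be the image of an element of D₂ representing z. Since D is minimal,

$$\partial\sigma\in\mathfrak mJ\,G_1.$$

Lift the multiplication map g: Q/I → R to a chain map γ: G → D. On Tor it sends [eσ] to $\pm[g\tilde f]z\ne0$. So some linear form on D₃ takes a unit value on γ(eσ). Its composite λ with γ kills ∂G₄, because D₄ = 0.

Lemma 1 gives I ⊆ (f) + 𝔪J. By symmetry, J ⊆ (g) + 𝔪I. Hence I + J = (f,g) by Nakayama's lemma. This ideal has grade at least two, so f, g is a regular sequence.

Write ∂σ = fh + gh′ with h, h′ ∈ G₁, and put σ′ = σ − eh. Then

$$e\sigma'=e\sigma,\qquad \partial\sigma'=(\partial h)e+gh'.$$

Applying ∂ gives f∂h + g∂h′ = 0, so ∂h ∈ (g). Thus ∂σ′ = gy for some y ∈ G₁. As g is regular, y is a cycle. Write y = ∂ρ, and then σ′ − gρ = ∂τ with τ ∈ G₃. Since λ∂(eτ) = 0,

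$$\lambda(e\sigma)=g\lambda(e\rho)+\lambda(e\,\partial\tau)=g\lambda(e\rho)+f\lambda(\tau)\in\mathfrak m.$$

This is a contradiction, so V² = 0.

**Step 3: the map is Golod.** This step belongs to Avramov's theory of Golod homomorphisms [Av2]; we give a direct argument. It uses three standard facts.

* D has a dg algebra structure, since its length is at most three [BE].
* X is minimal, and the algebra Ext_Q(k,k) is generated by classes of chain derivations of X [Av1, §§6.3, 10.2]. Let ε denote the augmentation to k. It follows that x ∈ 𝔪X whenever εΘx = 0 for all composites Θ of such derivations, including the empty composite.
* Q → R is Golod if R⊗X has a trivial Massey operation with values in 𝔪(R⊗X) [G].

Here a trivial Massey operation is a function μ on nonempty words in a homogeneous basis of V, such that μ(v) is a cycle representing v and

$$\partial\mu(v_0,\dots,v_p)=\sum_{j<p}\overline{\mu(v_0,\dots,v_j)}\,\mu(v_{j+1},\dots,v_p),\qquad \bar x=(-1)^{|x|+1}x.\tag{1}$$

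If dim V = 1, take $\mu(v)=g\tilde f$ and let μ vanish on longer words. So assume dim V ≥ 2.

The map π: D⊗X → D⊗k = H is a surjective quasi-isomorphism of dg algebras. Since V² = 0 and ker π is acyclic, we can solve (1) inductively in D⊗X so that πμ(v) = v and πμ vanishes on longer words.

Extend the derivations D-linearly to D⊗X. We claim that χ = εΘμ vanishes for every composite Θ. This is clear for the empty composite. Assume it for all composites shorter than Θ, and apply πΘ to (1). The Leibniz rule and V² = 0 give

$$0=\pm\chi(v_0,\dots,v_{p-1})\,v_p\pm v_0\,\chi(v_1,\dots,v_p).$$

Choosing v₀ ≠ v_p gives χ(v₁,…,v_p) = 0, which proves the claim. So the image of μ in R⊗X takes values in 𝔪(R⊗X). ∎

## 3. A criterion that is independent of the cofactor

A *short model* is a dg P-algebra F such that:

* each Fᵢ is flat over P, and Fᵢ = 0 for i > 3;
* Hᵢ(F) = 0 for i > 0;
* S = H₀(F) satisfies 𝔪S ≠ S.

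No finiteness is required.

**Lemma 2.** *If 𝔭 ⊂ P is a prime of height h ≤ 3, there is a short model with 𝔭S = 0 and Fᵢ = 0 for i > h.*

*Proof.* Let S be a balanced big Cohen–Macaulay algebra over P/𝔭. This means that 𝔪S ≠ S and every system of parameters of P/𝔭 is S-regular. Such algebras exist by Hochster–Huneke [HH2] and André [An].

We show that Torᵢ^P(S,−) = 0 for i > h, by descending induction from i > dim P. It suffices to test on P/𝔮, where 𝔮 is a prime, say of height r.

Choose a P-regular sequence y₁,…,y_r in 𝔮 whose first max(r−h, 0) terms are part of a system of parameters of P/𝔭. This is possible because, at each step, the primes to be avoided have height less than r. These first terms are S-regular and at most h terms remain. Hence

$$\operatorname{Tor}_i^P(S,P/(y))=H_i(y;S)=0\qquad(i>h).$$

There is an embedding P/𝔮 → P/(y), and Tor_{i+1}(S,−) vanishes on its cokernel by induction. So Torᵢ(S,P/𝔮) = 0.

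Now take a dg algebra resolution F′ of S by free P-modules. Divide it by the dg ideal ∂F′_{h+1} ⊕ F′_{>h}. The quotient resolves S, and its last term is flat because S has flat dimension at most h. ∎

The next criterion uses two systems of representing cycles, an idea found in [HS] and [V].

**Proposition 3.** *Let F be a short model and 𝔟 ⊆ 𝔪² an ideal. Let E, E′ ⊆ F₁ be F₀-submodules with ∂E = ∂E′ = 𝔟F₀. Put*

$$N=\{n\in F_2:\partial n\in E+\mathfrak bF_1\},$$

*and define N′ from E′ in the same way. If*

$$EE'+EN'+NE'\subseteq\mathfrak bF,\tag{2}$$

*then 𝔟L is Golod for every ideal L ⊆ P.*

*Proof.* Put R = P/𝔟L. Define 𝒩 ⊆ F by

$$\mathcal N_0=\mathfrak bLF_0,\quad \mathcal N_1=LE+\mathfrak bLF_1,\quad \mathcal N_2=\partial^{-1}(\mathcal N_1),\quad \mathcal N_3=F_3.$$

By the Leibniz rule, 𝒩 is a dg ideal containing 𝔟LF. It has zero homology, because ∂𝒩₁ = 𝒩₀ and H_{>0}(F) = 0. Define 𝒩′ similarly from E′. Since 𝒩₂ ⊆ N, 𝒩′₂ ⊆ N′ and F_{>3} = 0, condition (2) gives

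$$\mathcal N\mathcal N'\subseteq\mathfrak bLF.\tag{3}$$

Choose a field quotient ℓ of S/𝔪S. Adjoin variables to F to obtain a dg algebra resolution X → ℓ that is semifree as an F-module. It is a P-flat resolution of ℓ. So A = R⊗_P X has homology Tor^P(R,ℓ).

By semifreeness, 𝒩X = 𝒩⊗_F X has zero homology. Hence A/𝒩A = X/𝒩X has homology ℓ, generated by the class of 1. The same holds for A/𝒩′A.

It follows that a homogeneous ℓ-basis of H_{>0}(A) can be represented by cycles z_v ∈ 𝒩A. By (3), multiplication by these cycles defines a chain map

$$\varphi:\bigoplus_v\Sigma^{|z_v|}(A/\mathcal N'A)\longrightarrow A.$$

On homology, φ is an isomorphism onto H_{>0}(A). So the augmentation A → ℓ extends to a quasi-isomorphism cone(φ) → ℓ. Applying k⊗^L_R − gives an exact sequence of ℓ-vector spaces

$$\cdots\to\operatorname{Tor}^P_i(k,\ell)\xrightarrow{\ \iota\ }\operatorname{Tor}^R_i(k,\ell)\to\bigoplus_v\operatorname{Tor}^R_{i-1-|z_v|}(k,\ell)\to\operatorname{Tor}^P_{i-1}(k,\ell)\xrightarrow{\ \iota\ }\cdots,$$

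where ι is the change-of-rings map.

Because 𝔟L ⊆ 𝔪², the Koszul complex of R is the first stage of the acyclic closure of k over R, which is minimal. Thus Tor^P(k,k) → Tor^R(k,k) is injective. As an R-module, ℓ is a direct sum of copies of k, so ι is injective too. Counting dimensions gives

$$\mathsf P^R_k=\mathsf P^P_k+t(\mathsf P^P_R-1)\,\mathsf P^R_k.\qquad∎$$

## 4. Proofs of Theorem C(1) and Theorem A

**Proof of Theorem C(1).** Apply Lemma 2 to a prime of height at most two containing I + J. Let fᵢ generate I and gⱼ generate J. Put

$$E=\sum_i JF_0\tilde f_i,\qquad E'=\sum_j IF_0\tilde g_j.$$

Then ∂E = ∂E′ = IJF₀ and EE′ ⊆ IJF₂. The other two terms in (2) lie in F₃ = 0. Proposition 3 applies with 𝔟 = IJ. ∎

**Proof of Theorem A.** Let 𝔪₀ be the maximal ideal of P₀. If ht(𝔪₀P) ≤ 2, apply Theorem C(1).

Otherwise dim P₀ = 3, and a regular system of parameters of P₀ is P-regular. Then P is flat over P₀ by the local criterion. Let K be the Koszul complex over P₀ on these parameters. The complex F = K⊗_{P₀}P is a short model.

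Choose minimal generators of 𝔟 = IJ ⊆ P₀ of the form f_αg_α, with f_α ∈ I and g_α ∈ J. Let E, E′ ⊆ K₁ be spanned respectively by

$$e_\alpha=g_\alpha\tilde f_\alpha,\qquad e'_\alpha=f_\alpha\tilde g_\alpha.$$

The formation of N and N′ commutes with flat base change, so it suffices to check (2) in K. Clearly EE′ ⊆ 𝔟K.

Let n ∈ N′, say ∂n ≡ Σ c_αe′_α modulo 𝔟K₁. Applying ∂ gives Σ c_αf_αg_α ∈ 𝔪₀𝔟. By minimality, every c_α lies in 𝔪₀. So we may form

$$n_0=n-\sum_\alpha\tilde c_\alpha e'_\alpha,$$

which is a cycle modulo 𝔟. Since EE′ ⊆ 𝔟K, we have e_βn ≡ e_βn₀ modulo 𝔟K.

The element e_βn₀ is a product of positive-degree cycles of K/𝔟K. By Theorem B, or by [LV], it is a boundary there. Since K₄ = 0, it is zero in K/𝔟K. Thus EN′ ⊆ 𝔟K, and symmetrically NE′ ⊆ 𝔟K. Proposition 3 applies to 𝔟P. ∎

## 5. Height three

In this section I = (f₁,…,f_m) has height three. Fix a prime 𝔭 ⊇ I of height three, and take F and S from Lemma 2.

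**Lemma 4.** *If I has a reduction with s generators, then Tor₂^P(S,P/Iˢ⁺¹) → Tor₂^P(S,P/I) is zero.*

*Proof.* Let a₁,…,a_s generate the reduction, and put U = ℤ[T₁,…,T_s]. The module U/(T)ʲ has a graded free resolution, the Buchsbaum–Eisenbud complex, whose i-th term is generated in degree i+j−1 for i ≥ 1. Let Cʲ be its base change to P along Tᵢ ↦ aᵢ.

By degrees, the graded comparison map C² → C¹ has entries in (a) in all positive homological degrees. It therefore vanishes in those degrees after tensoring with S.

We use the derived Briançon–Skoda theorem of Ma, McDonald, R.G. and Schwede [MMRS, Main Theorem]. For the blowup Y of the integral closure of (a)ˢ⁺¹, it says that the canonical map

$$R\Gamma(Y,(a)^{s+1}\mathcal O_Y)\to C^2\otimes^L R\Gamma(Y,\mathcal O_Y)$$

is zero in the derived category. Since P is regular, P → RΓ(Y,𝒪_Y) splits [MMRS, §3]. The ideal Iˢ⁺¹ is integral over (a)ˢ⁺¹, so the composite Iˢ⁺¹ → P → C² is zero in the derived category.

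Hence P → C² factors through P/Iˢ⁺¹. The resulting composite

$$P/I^{s+1}\to C^2\to C^1\to P/I$$

is a map of modules sending 1 to 1, so it is the natural surjection. Apply H₂(S⊗^L_P −). ∎

**Proof of Theorem C(2).** Passing to P[x]_{𝔪[x]} changes neither heights, analytic spread, nor Poincaré series. So we may assume that k is infinite, and then I has a reduction with s generators.

Take 𝔟 = IJ and $E=E'=\sum JF_0\tilde f_i$. Then EE ⊆ J²F ⊆ 𝔟F.

If n ∈ N, then ∂n ∈ Iˢ⁺¹F₁. Lemma 4 gives n ∈ ∂F₃ + IF₂. For τ ∈ F₃ we have $\tilde f_i\,\partial\tau=f_i\tau$, since F₄ = 0. Hence $\tilde f_in\in IF_3$, and EN ⊆ 𝔟F. Proposition 3 applies. ∎

**Lemma 5.** *Assume that I has no embedded primes. Let n ∈ F₂ satisfy*

$$\partial n\equiv\sum_{i,j}c_{ij}f_i\tilde f_j\pmod{I^2F_1},\qquad c_{ij}\in F_0.$$

*Suppose either that c = 0, or that c is symmetric and 2 is a unit. Then $\tilde f_jn\in IF_3$ for all j.*

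*Proof.* Since F₄ = 0, we must show that $[\tilde f_j][n]=0$ in H₃(F/IF) = Tor₃^P(S,P/I).

The module P/I embeds in the direct sum of its localizations at its associated primes. The functor Tor₃^P(S,−) is left exact, because Tor₄^P(S,−) = 0. Moreover S_𝔮 = 0 unless 𝔮 ⊇ 𝔭, and 𝔭 is the only associated prime of I containing 𝔭. So H₃(F/IF) embeds in its localization at 𝔭.

Localize everything at 𝔭. Now dim P = 3, the ideal I is 𝔭-primary, and S is an algebra over κ = P/𝔭. Let K be the Koszul resolution of κ. A dg algebra map K → F induces H(F/IF) ≅ S⊗_κ H(K/IK).

*Case 1: I is a complete intersection.* Put W = I/𝔭I. Then H(F/IF) = S⊗ΛW. Since I/I² is free over P/I, we also have H₁(IF/I²F) = S⊗W⊗W.

The connecting map H₂(F/IF) → H₁(IF/I²F) sends a∧b to a⊗b − b⊗a. So it is injective, and its image consists of antisymmetric tensors. It sends [n] to Σ c_{ij} fᵢ⊗fⱼ. Under either hypothesis on c, this forces [n] = 0.

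*Case 2: I is not a complete intersection.* Write ∂n = Σ fᵢvᵢ with vᵢ ∈ F₁ and ∂vᵢ ∈ IF₀. Then Σ fᵢ∂vᵢ = 0. By flatness of F₀,

$$(\partial v_i)_i=\sum_b s_b\,b,\qquad s_b\in F_0,$$

where b runs over finitely many vectors (bᵢ) with bᵢ ∈ I and Σ bᵢfᵢ = 0.

For each b, choose $\tilde b_i\in K_1$ and n_b ∈ K₂ with $\partial n_b=\sum f_i\tilde b_i$. The cycle $v_i-\sum_b s_b\tilde b_i$ of F is a boundary, say ∂wᵢ. Then n − Σ s_bn_b − Σ fᵢwᵢ is a cycle of F, hence a boundary. So [n] = Σ s_b[n_b] in H₂(F/IF). It suffices to show that Tor₁^P(P/I,κ) annihilates each [n_b] ∈ Tor₂^P(P/I,κ).

Let G be a free dg algebra resolution of P/I with G₀ = P. Choose eᵢ ∈ G₁ with ∂eᵢ = fᵢ, and σ ∈ G₂ with ∂σ = Σ bᵢeᵢ ∈ IG₁. The cycle $\sigma+\sum e_i\tilde b_i-n_b$ of G⊗K shows that [n_b] corresponds to −[σ].

Suppose [e][σ] ≠ 0 for some e ∈ G₁. Map G to the minimal resolution of P/I, which has length three. As in Section 2, we obtain λ: G₃ → P with λ(∂G₄) = 0 and λ(eσ) a unit.

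If λ(G₁G₁G₁) ⊆ 𝔭, Lemma 1 gives I ⊆ (∂e) + 𝔭I. Then I is principal, which is impossible in height three.

Otherwise λ(e′e″e‴) is a unit for some e′, e″, e‴ ∈ G₁. Lemma 1, applied to e′ and e″e‴, gives I = (∂e′, ∂e″, ∂e‴). Then I is a complete intersection, contrary to assumption. ∎

**Proof of Theorem C(3).** Put 𝔟 = IJ.

If J ⊆ I², take $E=E'=\sum JF_0\tilde f_i$. Every n ∈ N satisfies the hypothesis of Lemma 5 with c = 0.

If J = I and 2 is a unit, let E = E′ be spanned over F₀ by the elements $f_i\tilde f_j+f_j\tilde f_i$. Then ∂E = I²F₀, and every n ∈ N satisfies the hypothesis of Lemma 5 with c symmetric.

In both cases $E\subseteq\sum JF_0\tilde f_i$. Therefore EE ⊆ J²F ⊆ 𝔟F, and Lemma 5 gives EN ⊆ 𝔟F. Proposition 3 applies. ∎

## 6. Sharpness and the proof of Theorem D

The next example shows that a single factor of small height does not suffice in Theorems A and C, even when it is generated by two variables.

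**Proposition 6.** *For every field k and every h ≥ 2, there is a polynomial ring over T = k[x₁,…,x_h] and an ideal L generated by quadrics such that JL is not Golod at the origin, where J = (x₁,…,x_h).*

*Proof.* Adjoin to T the variables t, pᵢ, qᵢ for 1 ≤ i ≤ h, and the entries of a generic alternating h×h matrix (r_{ij}). Put

$$g_i=\sum_jr_{ij}x_j-p_iq_i,\qquad L_0=(tp_i,\ g_i:1\le i\le h).$$

Let K be the Koszul complex of T[t,p,q,r] on the adjoined variables, with ∂(dy) = y. Set

$$z=\sum_ix_ip_i\,dt\,dq_i,\qquad w=\partial z=\sum_ix_i(tp_i\,dq_i+g_i\,dt)\in JL_0K.$$

Take a second, primed copy of these data over the same T, and put L = L₀ + L₀′. We show that zz′ is nonzero in the Koszul homology of the quotient by JL. All tensor products below are over T.

*A direct summand.* Multigrade by giving T degree 0 and giving t, r_{ij}, qᵢ, pᵢ the degrees τ, ρ, εᵢ, ρ−εᵢ, where τ, ρ and the εᵢ are independent. Let X and Y be the components of K and L₀K of multidegree τ+ρ. Then X is a contractible complex of free T-modules.

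The complex Y lies in homological degrees 0 and 1. The module Y₁ is a free direct summand of X₁, with basis tpᵢdqᵢ, gᵢdt. An element Σ(aᵢtpᵢdqᵢ + bᵢgᵢdt) is a cycle exactly when aᵢ = bᵢ and bᵢxⱼ = bⱼxᵢ for all i, j. So the cycles of Y₁ form the module Tw.

Let Λ be the Koszul complex of T. The cycle zz′ lies in the direct summand Λ⊗Z of the Koszul complex of the quotient by JL, where Z is defined by the exact sequence

$$0\to C\to(JY\otimes X')\oplus(X\otimes JY')\to X\otimes X'\to Z\to0.$$

Here C = (JY⊗X′) ∩ (X⊗JY′). The two middle terms are contractible. The connecting maps therefore give H₄(Λ⊗Z) ≅ H₂(Λ⊗C), and they send [zz′] to ±[w⊗w′].

*A degree count.* Now give all variables and Koszul generators internal degree one. Then w⊗w′ has degree 8. The complex Y lies in internal degrees ≥ 3, and X in internal degrees ≥ 2. We have C_{>2} = 0 and, since Y₁ and Y₁′ are direct summands,

$$C_2\subseteq Y_1\otimes Y_1',\qquad C_1\subseteq(Y_1\otimes JY_0')\oplus(JY_0\otimes Y_1'),\qquad C_0\subseteq JY_0\otimes X_0'.$$

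So C₁ lies in internal degrees ≥ 7 and C₀ in internal degrees ≥ 6. A chain of Λ⊗C of homological degree 3 and internal degree 8 must therefore have the form Σ dxᵢ⊗αᵢ, with αᵢ ∈ C₂ of internal degree 7.

If its boundary were w⊗w′, every αᵢ would be a cycle. But the cycles in Y₁⊗Y₁′ form the module T(w⊗w′), which is zero in degree 7. Hence w⊗w′ is not a boundary. ∎

**Proof of Theorem D.** The upper bounds follow from Theorem C, applied to J and a suitable power of J, with any remaining powers absorbed into L. For the third row, use that the analytic spread is at most dim P.

Proposition 6 with h = 2, 3 and char k ≠ 2 shows that the bound 2 is attained.

Finally, suppose ht J ≥ 4 and let m ≥ 1. We use the construction of [DS] and [V]. Choose a regular sequence a₁,…,a₄ in 𝔪Jᵐ, and put L = (a₁,…,a₄). In the Koszul complex K of P, choose ãᵢ ∈ JᵐK₁. Then ã₁ã₂ and ã₃ã₄ are cycles modulo JᵐL. Their product maps to a generator of H₄(K/LK) ≅ k. So JᵐL is not Golod, and gt_J(L) > m. Since m is arbitrary, u(J) = ∞. ∎
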